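\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Splitting of sharply 3-transitive groups]{Splitting of sharply 3-transitive groups with elementary amenable two-point stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether every sharply 3-transitive group of characteristic different from $2$ splits. Kerby proved that this holds in characteristic $3$ and in characteristic $p\equiv1\pmod3$. We show that it holds in every characteristic $p\equiv1\pmod4$ other than $5$ if the two-point stabilizers are elementary amenable, for instance solvable. If these stabilizers are locally nilpotent, it holds in every characteristic different from $2$. The general question remains open.
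\end{abstract}
\maketitle

\section{Introduction}

A permutation group is \emph{sharply $n$-transitive} if it acts regularly on the $n$-tuples of distinct points. The standard examples are the affine group of a field for $n=2$ and $\PGL_2$ of a field for $n=3$. A sharply 2-transitive group \emph{splits} if it has a non-trivial abelian normal subgroup. Its \emph{characteristic} is $2$ if its involutions have no fixed points. Otherwise all products of two distinct involutions have the same order, which is an odd prime $p$ or is infinite, and the characteristic is $p$ or $0$ accordingly. For a sharply 3-transitive group, both notions refer to the stabilizer of a point.

Non-split sharply 2-transitive groups exist in characteristic $2$ \cite{RST}, in characteristic $0$ \cite{RT} and in all large prime characteristics \cite{AAT}. Amelio showed that they can even have bounded exponent \cite{Am}. In contrast, non-split sharply 3-transitive groups are known only in characteristic $2$, where Tent found the first examples \cite{Te16} (see also \cite{AA}). Rips and Tent asked whether their groups of characteristic $0$ are point stabilizers in sharply 3-transitive groups. The general problem is recorded in Tent's recent survey.

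\begin{question}[{\cite[Section 4.3]{Te26}}]\label{question}
Can a sharply 3-transitive group of characteristic other than $2$ fail to split?
\end{question}

Kerby showed that the answer is no in characteristic $3$ and in characteristic $p\equiv1\pmod3$ \cite{Ke}. For the other characteristics, the results we know of need further hypotheses. If the two-point stabilizers are abelian, then the group is $\PGL_2$ of a field, by a theorem of Tits \cite{Ti52}. Wagner's work on sharply 2-transitive groups covers virtually abelian two-point stabilizers in characteristic $0$ \cite{Wa}. Sozutov, Durakov and Kravtsova treated periodic groups and groups with related finiteness conditions \cite{SD,SK,Du}.

We do not answer Question \ref{question} in general. We answer it for a class of stabilizers that contains all solvable groups and all locally finite groups, in half of the prime characteristics left open by Kerby.

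\begin{theorem}\label{main}
Let $G$ be a sharply 3-transitive group of characteristic $p$, where $p\equiv1\pmod4$ and $p\neq5$. If the stabilizer of two points is elementary amenable, then $G$ splits.
\end{theorem}

The Tits alternative \cite{Ti72} then gives the following.

\begin{corollary}
Let $G$ be a non-split sharply 3-transitive group of characteristic $p\equiv1\pmod4$, $p\ne5$. If its two-point stabilizers are linear over some field, then they contain non-abelian free subgroups.
\end{corollary}

Under a stronger hypothesis, a simpler argument covers the remaining characteristics as well.

\begin{theorem}\label{nilpotent}
A sharply 3-transitive group of characteristic different from $2$ whose two-point stabilizers are locally nilpotent splits.
\end{theorem}

Let us describe the proof of Theorem \ref{main}. A two-point stabilizer $M$ contains $\mathbb F_p^*$, and it has an involutory automorphism $\sigma$ with only two fixed points. By a criterion of Sozutov, Durakov and Bugaeva \cite{SDB}, it suffices to find a subgroup of $\mathbb F_p^*$ of order greater than $2$ that is normal in $M$. Solvability and the existence of $\sigma$ do not force such subgroups to be normal. For example, if $\ell$ is odd, then $(\mathbb Z\times C_\ell)\wr\gen t$ has a fixed-point-free involutory automorphism. It inverts the base group and sends $t$ to $ta$, where $a$ generates $\mathbb Z$.

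We therefore use the geometry of the action. Let $m\in M$ have odd order and be inverted by $\sigma$. The symmetries of the four points $\pm1,\pm m$ force them to lie on the projective line over a near-field. On that line, replacing $m$ by $m^2$ replaces two points by their arithmetic and harmonic means. This iteration is periodic, and a valuation argument shows that the cross-ratio of the four points has finite order. From this we deduce that $m$ itself lies in a sub-near-field, which yields the required normal subgroup. The condition $p\equiv1\pmod4$ ensures that all three involutions permuting the four points in pairs have fixed points.

\subsection*{Structure of the paper}
Section \ref{prelim} introduces coordinates and proves a local form of the splitting criterion. In Section \ref{outline} we deduce both theorems from two propositions, one on the structure of $M$ and one on cross-ratios. They are proved in Sections \ref{secstructure} and \ref{seccross}.

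\section{Preliminaries}\label{prelim}

Throughout, $G$ acts sharply 3-transitively on a set $X$, on the left, and has characteristic different from $2$. Fix distinct points $\infty,0,1$, and put
\[F=X\setminus\{\infty\},\qquad H=G_\infty,\qquad M=G_{\infty,0}.\]
We identify $m\in M$ with the point $m(1)$. Thus $M=F\setminus\{0\}$ acts by left multiplication.

\subsection{Coordinates}
We use the following standard facts (see \cite{Ke} or \cite[Section 11.4]{BN}).
\begin{itemize}
\item For $b,c\in F$, possibly equal, exactly one involution of $H$ sends $b$ to $c$.
\item Every involution of $H$ fixes exactly one point of $F$.
\item A product of two distinct involutions of $H$ fixes no point of $F$.
\end{itemize}
Write $j_b$ for the involution of $H$ fixing $b$. Then $-1:=j_0$ is the unique involution of $M$. A \emph{reflection} is an involution of $G$ that has a fixed point. It has exactly two, and any two points are fixed by exactly one reflection.

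For $a\in F$, let $t_a$ be the unique element of $H$ such that $t_a(0)=a$ and $t_aj_0$ is an involution. Put $a+x=t_a(x)$ and $a-x=a+(-x)$. For $m\in M$ we have $mt_am^{-1}=t_{ma}$, and hence $m(a+x)=ma+mx$.

We identify an integer $r$ with the point $t_1^r(0)$. Then $t_{ar}=t_a^r$, and integers add and multiply as usual. In characteristic $p$ they form a field $k=\mathbb F_p$, with $k^*\le M$.

Let $\sigma$ be the reflection that fixes $1$ and exchanges $0$ and $\infty$. For $m\in M$ we have $\sigma m\sigma=\sigma(m)$, so $\sigma$ is an automorphism of $M$. Its fixed points are $\pm1$. We call $x\in M$ \emph{inverted} if $\sigma(x)=x^{-1}$.

Let $s=t_1j_0$ be the map $x\mapsto1-x$. Since $\sigma s$ permutes $\infty,0,1$ cyclically, $\sigma s=s\sigma s\sigma$. Evaluating at $-x$ gives
\begin{equation}\label{KT}
\sigma(1+x)=1-\sigma(1+\sigma(x))\qquad(x\in M,\ x\ne-1).
\end{equation}
Finally, put
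\[h(x)=x\sigma(x)^{-1},\qquad N=\gen{h(x):x\in M}.\]

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\arabic*)]
\item The reflections exchanging $0$ and $\infty$ are the elements $x\sigma x^{-1}=h(x)\sigma$ with $x\in M$. The fixed points of $x\sigma x^{-1}$ are $\pm x$, and its centralizer in $M$ is $\{\pm1\}$.
\item Each $h(x)$ is inverted, and $h(x)=h(x')$ if and only if $x'=\pm x$. If $x$ is inverted, then $h(x)=x^2$. In particular, inverted elements of odd order lie in $N$, and there is at most one inverted element of order $4$ up to sign.
\item The subgroup $N$ is normal in $M$. It centralizes every $\sigma$-invariant normal section of $M$ on which $\sigma$ acts trivially or by inversion, and every such section that is locally cyclic.
\item Every integer that is non-zero in $F$ is inverted.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from sharp 3-transitivity and $C_M(\sigma)=\{\pm1\}$.

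For (3), note that $xh(y)x^{-1}=h(xy)h(x)^{-1}$. On each of the listed sections the action of $\sigma$ commutes with that of $M$, so $h(x)=x\sigma x^{-1}\sigma$ acts trivially.

For (4), suppose that the integer $r$ is inverted and $r+1\ne0$, and put $w=\sigma(r+1)$. By \eqref{KT}, $w=1-wr$. So the involution $w^{-1}sw$ sends $r$ to $1$, and it must be $t_{r+1}j_0$. Evaluating at $0$ gives $w^{-1}=r+1$.
\end{proof}

In characteristic $p$, it follows that $L=\gen{t_1,k^*,\sigma}$ acts faithfully on $k\cup\{\infty\}$ as $\PGL_2(k)$.

\subsection{Commuting translations}
Put
\[E=\{a\in F:t_at_1=t_1t_a\},\qquad E^*=E\setminus\{0\}.\]
The next lemma is essentially the known fact that $E$ is a near-field in odd characteristic \cite{Ke}.

\begin{lemma}\label{E}
Assume that the characteristic is $p$. Then $(E,+)$ is an elementary abelian $p$-group, and $t_{a+b}=t_at_b$ for $a,b\in E$. The set $E^*$ is a subgroup of $M$. It acts on $(E,+)$ by automorphisms, freely away from $0$. For $q\in k^*$, the set $C_{E^*}(q)\cup\{0\}$ is an additive subgroup of $E$.
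\end{lemma}

\begin{proof}
Let $a,b\in E$ and $c=a+b$. The involution $j_c$ is the conjugate of $j_0$ by $t_at_b$, so it inverts $t_1$. Hence $t_c^2=j_cj_0$ commutes with $t_1$. So does $t_c$, which has odd order. Now $t_c^{-1}t_at_b$ fixes $0$ and commutes with $t_1$, so it is trivial. Thus $\{t_a:a\in E\}$ is a group. It is abelian because $j_0$ inverts it.

For $a\in E^*$, the set $aE$ consists of the $b$ such that $t_b$ commutes with $t_a$. It contains $E$, and it is a conjugate of the abelian group just found, so $aE=E$. Hence $E^*$ is a group.

Finally, $q(a+b)=qa+qb$ and $(a+b)q=aq+bq$ for $a,b\in E$.
\end{proof}

\begin{lemma}\label{triangle}
Assume that the characteristic is $p$, and let $D\le E^*$ be a finite cyclic group of order greater than $2$. For distinct $b,c\in F$, put $D_{bc}=gDg^{-1}$, where $g\in H$ sends $(0,1)$ to $(b,c)$. If $a\in F\setminus\{0,1\}$ satisfies
\[D_{01}=D_{0a},\qquad D_{10}=D_{1a},\qquad D_{a0}=D_{a1},\]
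then $a\in E$.
\end{lemma}

\begin{proof}
With $g$ as in the statement, put $U_{bc}=\{gt_eg^{-1}:e\in E\}$ and $\tau_{bc}=gt_1g^{-1}$. The abelian group $U_{bc}$ is normalized by $D_{bc}$, and is inverted by $j_b$ and by $j_c$. Since $s=t_1j_0$ and $j_0$ is central in $M$, the element $\tau_{bc}$ conjugates $D_{bc}$ to $D_{cb}$.

Let $\lambda$ generate $D$. Its conjugate by $t_1$ is $\alpha\lambda$, where $\alpha=t_{1-\lambda}$, and this lies in $D_{10}=D_{1a}$. Conjugating further by $\tau_{1a}$ gives an element $\gamma\alpha\lambda$ of $D_{a1}=D_{a0}$, with $\gamma\in U_{1a}$. Therefore
\[\gamma\alpha\lambda=\beta\mu\qquad\text{for some }\beta\in U_{0a},\ \mu\in D_{0a}=D.\]
This element is non-trivial and fixes $a$, so $\beta\ne1$.

Both $\gamma$ and $\alpha$ are inverted by $j_1$. So $\gamma\alpha=\beta\mu\lambda^{-1}$ is a product of two involutions of $H$. Suppose that $\nu=\mu\lambda^{-1}\ne1$. Then $\nu$ acts without non-trivial fixed points on the finite abelian group generated by the $\gen\nu$-conjugates of $\beta$. Hence $\beta\nu$ is conjugate to $\nu$. It is then non-trivial and fixes a point of $F$, which is impossible. Thus $\gamma=\beta\alpha^{-1}$.

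Now $j_1=t_1^2j_0$ inverts $\gamma$, while $j_0$ inverts $\alpha$ and $\beta$. This gives
\[t_1^2\beta^{-1}\alpha t_1^{-2}=\alpha\beta^{-1}.\]
So $\beta$ commutes with $t_1^2\alpha^{-1}=t_{1+\lambda}$, and $1+\lambda\in E^*$. Writing $\beta=t_{ae}$ with $e\in E^*$, we obtain $ae\in(1+\lambda)E=E$. Hence $a\in E$.
\end{proof}

We recover the form of the criterion of \cite{SDB} that we need.

\begin{corollary}\label{criterion}
The group $G$ splits in each of the following cases.
\begin{enumerate}[label=(\arabic*)]
\item The characteristic is $p$, and some finite cyclic subgroup of $E^*$ of order greater than $2$ is normal in $M$.
\item The characteristic is $0$, and some integer $q>1$ is central in $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), $D_{bc}$ depends only on $b$, so $E=F$ by Lemma \ref{triangle}.

In case (2), each $b\in F$ is fixed by a unique $H$-conjugate $\lambda_b$ of $q$. With $\tau_{bc}$ as above, $\lambda_c=\tau_{bc}^{1-q}\lambda_b$. Hence $t_a^{1-q}=\tau_{1a}^{1-q}t_1^{1-q}$. The last calculation in the proof of Lemma \ref{triangle} shows that $t_{a(1-q)}$ commutes with $t_{1+q}$. Letting $a$ vary and conjugating by $M$, we see that all the $t_b$ commute. Then $t_{a+b}^{-1}t_at_b$ fixes $0$ and $1$, so it is trivial.

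In both cases the $t_b$ form a regular abelian subgroup of $H$ that is normalized by $M$, and hence is normal.
\end{proof}

The next observation, combined with Corollary \ref{criterion}, gives Kerby's theorem for $p\equiv1\pmod3$.

\begin{lemma}\label{three}
Every subgroup of order $3$ of $M$ is normal in $M$.
\end{lemma}

\begin{proof}
Let $\omega\in M$ have order $3$. For $x\in M$, the element of $G$ sending $(1,\omega,\omega^2)$ to $(x,\omega x,\omega^2x)$ commutes with $\omega$. So $C_G(\omega)$ is transitive on $X\setminus\{0,\infty\}$, and it has index at most $2$ in $M\gen\sigma$.

It follows that the only conjugates of $\omega$ in $M\gen\sigma$ are $\omega$ and $\sigma(\omega)$, and that they commute. Their product has odd order and is fixed by $\sigma$. Hence $\sigma(\omega)=\omega^{-1}$.
\end{proof}

We also need a form of Hua's identity.

\begin{lemma}\label{hua}
Assume that the characteristic is $p$. Let $e\in E^*\setminus\{-1\}$ be inverted, and put $w=\sigma(1+e)$. Then $w=1-ew$. If moreover $w^{-1}ew\in E$, then $w\in E$.
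\end{lemma}

\begin{proof}
We have $1+\sigma(e)=e^{-1}(1+e)$, so the first claim is \eqref{KT}. It says that the involution $w^{-1}sw$ sends $e'=w^{-1}ew$ to $1$. If $e'\in E$, this involution is $t_{1+e'}j_0$. Evaluating at $0$ gives $w^{-1}=1+e'\in E$.
\end{proof}

\section{Outline of the proofs}\label{outline}

We now state two propositions and derive the theorems from them.

\begin{proposition}\label{structure}
Suppose that $M$ is elementary amenable.
\begin{enumerate}[label=(\arabic*)]
\item The elements of finite order of $N$ form a locally finite group $T$, which has only finitely many elements of order $4$. Every finitely generated subgroup of $N$ is center-by-finite.
\item If $z\in T$ is inverted and has order prime to $6$, then its normal closure in $M$ is abelian, inverted by $\sigma$ and centralized by $N$.
\item If $z\in T$ is inverted and has order $8$, then $\gen{z^2}$ is normal in $M$.
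\item If $M$ is locally nilpotent with torsion subgroup $R$, then $M/R$ is abelian and inverted by $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{cross}
Suppose that the characteristic is $p\equiv1\pmod4$, that $N$ centralizes an element $q\in k^*$ of odd prime order, and that finitely generated subgroups of $N$ are center-by-finite. Let $m\in M\setminus\{1\}$ be inverted and of odd order, and let $g\in G$ send $(1,-1)$ to $(\infty,0)$.
\begin{enumerate}[label=(\arabic*)]
\item The element $g(m)^{-1}g(-m)$ lies in $N\cap E^*$ and has finite order.
\item If $g(m)$ and $g(0)$ lie in $C_{E^*}(q)$, then $m\in E$.
\end{enumerate}
\end{proposition}

\subsection{Elementary amenable stabilizers}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ does not split. Let $i\in k^*$ have order $4$. By Lemma \ref{basic}, the inverted elements of order $4$ are $\pm i$. Corollary \ref{criterion}, Lemma \ref{three} and Proposition \ref{structure}(3) give:
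\begin{enumerate}[label=(\alph*)]
\item $E^*$ has no element of order $3$, and in particular $p\equiv2\pmod3$;
\item $T$ has no inverted element of order $8$.
\end{enumerate}

The squares of $k^*$ lie in $T$. Since $p>5$, (b) shows that $p-1$ is not a power of $2$. So there is $q\in k^*$ of prime order $\ell\ge5$. By Proposition \ref{structure}(2), its normal closure $Q$ in $M$ is abelian of exponent $\ell$, inverted by $\sigma$ and centralized by $N$. Thus Proposition \ref{cross} applies. Put $K=C_{E^*}(q)$, and note that $K$ contains $k^*$ and $N\cap E^*$.

Let $m\ne1$ be any inverted element of odd order. Let $g_m\in G$ send $(1,-1,m)$ to $(\infty,0,1)$, and put $y=g_m(-m)$. The reflection $g_mj_0g_m^{-1}$ exchanges $0$ and $\infty$ and sends $1$ to $y$. So it equals $y\sigma$, and $y$ is inverted. By Proposition \ref{cross}(1), $y\in T\cap E^*$.

Write $y=ca^2$ with $a,c\in\gen y$, where $a$ has odd order and $c$ is a $2$-element. By (b), $c\in\gen i$. Moreover,
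\begin{equation}\label{conj}
g_mj_0g_m^{-1}=a(c\sigma)a^{-1}.
\end{equation}
If $c=d^2$ with $d\in k^*$, then the fixed points of this reflection are $\pm ad\in K$. One of them is $g_m(0)$. So Proposition \ref{cross}(2) gives:
\begin{enumerate}[label=(\alph*)]
\setcounter{enumi}{2}
\item if $c$ is a square in $k$, then $m\in E$.
\end{enumerate}

\textbf{Case 1:} $i$ is a square in $k$, or $i\sigma$ is not a reflection.

The element $c\sigma$ is a reflection by \eqref{conj}, and $-i\sigma$ is conjugate to $i\sigma$ by $i$. So in this case $c$ is a square for every $m$, and (c) gives $Q\le E^*$. An elementary abelian group acting freely on the non-zero elements of a non-trivial abelian group is cyclic. Hence $Q=\gen q$, contrary to Corollary \ref{criterion}.

\textbf{Case 2:} $i$ is not a square in $k$, and $i\sigma$ is a reflection.

Here $i\in T$, by Lemma \ref{basic}(1).

\emph{Claim: $E^*$ normalizes $\gen i$.} By Proposition \ref{structure}(1), the $E^*$-conjugates of $i$ generate a finite normal subgroup $B$ of $E^*$. Let $W$ be its additive span in $E$, of order $p^f$ say. For non-zero $w\in W$, the group $wW$ is spanned by $wB=Bw\subseteq W$. So $W\setminus\{0\}$ is a subgroup of $E^*$.

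Suppose that some $E^*$-conjugate $i'$ of $i$ is not $\pm i$. Then $z=ii'$ satisfies $z^2\ne1$ and $izi^{-1}=z^{-1}$. The linear operator $z-z^{-1}$ on $W$ is therefore invertible, and it anticommutes with left multiplication by $i$. Taking determinants shows that $f$ is even. Then $3$ divides $p^f-1$, contrary to (a). This proves the claim.

By Lemma \ref{basic}(1), we can choose $g\in G$ sending $(1,-1)$ to $(\infty,0)$ such that $gj_0g^{-1}=i\sigma$. The maps
\[x\longmapsto\frac{\alpha x+i}{x+\alpha}\qquad(\alpha\in k),\]
together with the identity, form a cyclic subgroup of $L$ of order $p+1$. This subgroup contains $i\sigma$ and is inverted by $j_0$. By (a), it contains an element $\tau$ of order $3$. In $G$ we have
\begin{equation}\label{tau}
\tau=t_\alpha\,(i-\alpha^2)\,\sigma\,t_\alpha\qquad\text{for some }\alpha\in k^*.
\end{equation}

The element $\omega=g^{-1}\tau g$ has order $3$ and commutes with $j_0$, so it lies in $M$. It is inverted by $g^{-1}j_0g=\sigma$. Hence it lies in $N$ and commutes with $q$. Thus $m=\omega^{-1}q$ is inverted and has order $3\ell$. By (a), $m\notin E$. We shall contradict this using Proposition \ref{cross}(2).

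For this $m$, (c) gives $c=\pm i$. By \eqref{conj}, there is $d\in\{1,i\}$ such that $(ad)^{-1}g_m$ conjugates $j_0$ to $i\sigma$. This element differs from $g$ by an element of $C_M(i\sigma)=\{\pm1\}$. Hence
\[v:=g(m)=\pm d^{-1}a^{-1}\in K.\]

Put $e=\alpha^{-1}v\in K$. It is the product of a power of $i$, an element of $k^*$ of odd order, and $a^{-1}$. By (a) and Proposition \ref{structure}(2), the last two factors are central in $N$. So the three factors commute, and $e$ is inverted. Also $e\ne-1$, since $\tau(v)=g(q)\ne\infty$.

Put $b=1+e\in K$ and $w=\sigma(b)=h(b)^{-1}b$. For each of the two factors $z$ of odd order, $w^{-1}zw=b^{-1}zb\in E$. By the claim, $b$ normalizes $\gen i$, and hence so does $w$. Therefore $w^{-1}ew\in E$, and Lemma \ref{hua} gives $w\in E$. Since $\sigma$ preserves $C_M(q)$, we have $w\in K$. Now \eqref{tau} and Lemma \ref{E} give
\[g(q)=\tau(v)=\alpha+(i-\alpha^2)\alpha^{-1}w\in K.\]

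The element $g(q)^{-1}g$ sends $(1,-1,q)$ to $(\infty,0,1)$, so it lies in $L$. Hence $g(0)\in g(q)k^*\subseteq K$. Proposition \ref{cross}(2) gives $m\in E$, a contradiction.
\end{proof}

\subsection{Locally nilpotent stabilizers}

We use two standard facts, here and in the next section.
\begin{itemize}
\item A locally finite group with a fixed-point-free involutory automorphism is abelian and is inverted by it.
\item A locally finite $2$-group with a unique involution is locally cyclic, or is a finite or infinite generalized quaternion group.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
Characteristic $3$ is covered by \cite[Theorem 9.5]{Ke}, so we exclude it. Write the torsion subgroup of $M$ as $R=O\times S$, where $S$ is its $2$-part. The group $O$ is abelian and inverted, so $NR$ centralizes it.

By Proposition \ref{structure}(4), $x^2\in NR$ for every $x\in M$. Thus $x$ induces an automorphism of $O$ of order at most $2$. Since $O$ has no $2$-torsion and $M$ is locally nilpotent, this automorphism is trivial. So $O$ is central.

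The group $S$ has a locally cyclic subgroup $Z$ of index at most $2$ that is normal in $M\gen\sigma$ and self-centralizing in $S$. This is clear unless $S\cong Q_8$. In that case, local nilpotence prevents $M$ from inducing an automorphism of order $3$ on $S$. So $M\gen\sigma$ fixes one of the three subgroups of order $4$.

Suppose that the characteristic is $p\ge5$. If $p-1$ has an odd prime divisor, then $k^*\cap O$ is central and has order greater than $2$. Otherwise $k^*$ contains an element $i$ of order $4$. Then $Z$ has a subgroup of order $4$. It is inverted by $\sigma$, so it equals $\gen i$, which is therefore normal. In both cases Corollary \ref{criterion} applies.

Suppose that the characteristic is $0$. Put $M_0=C_M(Z)$, which contains $N$. The group $M/M_0$ embeds in $\mathrm{Aut}(Z)$ and has exponent dividing $4$, so it is finite.

The torsion subgroup $O\times Z$ of $M_0$ is central in $M_0$, and the quotient is abelian and inverted. Hence $\sigma$ fixes every commutator of $M_0$. So these commutators lie in $\{\pm1\}$, and squares are central in $M_0$.

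Since $4=h(2)\in M_0$, the element $16$ has finitely many conjugates in $M$. They all lie in $16(O\times Z)$. So some positive power of $16$ is central in $M$, and Corollary \ref{criterion} applies again.
\end{proof}

\section{Proof of Proposition \ref{structure}}\label{secstructure}

Call a pair $(\Gamma,\sigma)$ \emph{admissible} if $\Gamma$ is a group with at most one involution, $\sigma$ is an automorphism with $\sigma^2=1$, and every element fixed by $\sigma$ has order at most $2$. The pair $(M,\sigma)$ is admissible. Admissibility passes to $\sigma$-invariant subgroups, and it is preserved when $\sigma$ is replaced by a $\Gamma$-conjugate.

For an admissible pair we define $h$ and $N=N(\Gamma,\sigma)$ as before. Lemma \ref{basic}(3) holds with the same proof. Let $R(\Gamma)$ be the largest locally finite normal subgroup of $\Gamma$. Let $P(\Gamma)/R(\Gamma)$ be the largest locally nilpotent normal subgroup of $\Gamma/R(\Gamma)$.

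\begin{lemma}\label{radical}
If $(\Gamma,\sigma)$ is admissible, then $P(\Gamma)/R(\Gamma)$ is abelian and inverted by $\sigma$.
\end{lemma}

\begin{proof}
Write $R=R(\Gamma)$ and $P=P(\Gamma)$. The fibers of $h$ are the cosets of $C_\Gamma(\sigma)\le R$. In particular, two inverted elements with the same square differ by an element of order at most $2$. By induction on $n$, there is at most one inverted cyclic subgroup of order $2^n$. So the inverted $2$-elements of $R$ form a locally cyclic group $Z$, which has at most two classes modulo squares.

Suppose that $\sigma$ fixes the coset $Rx$, that is, $h(x)\in R$. For inverted $v\in R$ we have
\[h(v^{-1}x)=v^{-1}h(x)v^{-1}.\]
We apply this first with $v\in\gen{h(x)}$, to remove the odd part of $h(x)$, and then with $v\in Z$. It follows that $Rx$ contains an element whose image under $h$ is one of two fixed elements of $Z$. Hence $\sigma$ has at most two fixed points in $\Gamma/R$.

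The group $P/R$ is torsion-free, so $\sigma$ fixes none of its non-trivial elements. Take a finitely generated $\sigma$-invariant subgroup of $P/R$. Then $\sigma$ fixes no non-zero vector of its rational Mal'cev Lie algebra. So $\sigma$ acts on this algebra as $-1$, and the algebra is abelian.
\end{proof}

This proves part (4) of the proposition.

\begin{lemma}\label{EA}
If $(\Gamma,\sigma)$ is admissible and $\Gamma$ is elementary amenable, then the derived subgroup of $N(\Gamma,\sigma)$ is locally finite.
\end{lemma}

\begin{proof}
We use the hierarchy of \cite{KLM}. Let $\mathcal X_0$ consist of the trivial group, and take unions at limit ordinals. Let $\mathcal X_{\alpha+1}$ consist of the groups having a normal subgroup that is locally in $\mathcal X_\alpha$, with finitely generated virtually abelian quotient. These classes are closed under subgroups, and their union is the class of elementary amenable groups.

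We argue by induction on $\alpha$. The conclusion can be checked on finitely generated $\sigma$-invariant subgroups. So if it holds for $\mathcal X_\alpha$, it holds for groups that are locally in $\mathcal X_\alpha$.

Let $\Gamma\in\mathcal X_{\alpha+1}$. Intersecting a normal subgroup with its image under $\sigma$, we find a $\sigma$-invariant normal subgroup $\Gamma_0$ that is locally in $\mathcal X_\alpha$, with $\Gamma/\Gamma_0$ virtually abelian. Put $R_0=R(\Gamma_0)$ and $P_0=P(\Gamma_0)$.

Let $\sigma'$ be any $\Gamma$-conjugate of $\sigma$. By induction, the normal subgroup $N(\Gamma_0,\sigma')$ of $\Gamma_0$ lies in $P_0$. So $\sigma'$ acts trivially on $\Gamma_0/P_0$. By Lemma \ref{radical}, it inverts $P_0/R_0$. Thus $N=N(\Gamma,\sigma)$ centralizes both factors, and $N/(N\cap R_0)$ is virtually nilpotent.

The image $\bar N$ of $N$ in $\Gamma/R(\Gamma)$ is therefore a virtually nilpotent normal subgroup. Its Fitting subgroup has finite index and lies in $P(\Gamma)/R(\Gamma)$. By Lemma \ref{radical}, $N$ centralizes this last group. So $\bar N$ is center-by-finite, and its derived subgroup is finite by Schur's theorem.
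\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}(1)--(3)]
(1) By Lemma \ref{EA}, $T$ is a locally finite normal subgroup of $M$, and $N/T$ is abelian. A locally finite group containing an involution with finite centralizer is virtually nilpotent \cite{HM}. This applies to $T\gen\sigma$.

Write the Fitting subgroup of $T$ as $O\times S$, where $S$ is its $2$-part. Then $O$ is abelian and inverted. The squares of $S$ generate a locally cyclic subgroup $S_0$ of finite index in $S$. By Lemma \ref{basic}(3), $O\times S_0$ is central in $N$. It has finite index in $T$ and contains at most four solutions of $x^4=1$. So $T$ has finitely many elements of order $4$.

The quotient $N/(O\times S_0)$ is finite-by-abelian. Hence a finitely generated subgroup $A$ of $N$ is virtually nilpotent. Its derived subgroup is periodic, and therefore finite. So $A$ is center-by-finite.

For (2) and (3) we use a familiar counting argument for automorphisms that invert many elements. Let $B\le T$ be a finite $\sigma$-invariant subgroup containing $z$. By Lemma \ref{basic}(2), at least half of the elements of $B$ are inverted. Moreover, if $x$ and $z^nx$ are both inverted, then $x$ commutes with $z^n$.

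(2) If $x\notin C_B(z)$, then at most a fifth of the elements of $\gen zx$ are inverted. So the proportion $\delta=|C_B(z)|/|B|$ satisfies
\[\tfrac12\le\delta+\tfrac15(1-\delta),\]
which gives $\delta\ge3/8$. Thus $C_B(z)$ has index at most $2$, and it contains all elements of $B$ of odd order.

As $B$ is arbitrary, $z$ commutes with all its conjugates in $M$. Its normal closure is therefore abelian, $\sigma$-invariant and of odd exponent. For $x$ in this closure, $x\sigma(x)$ is fixed by $\sigma$ and hence trivial. Lemma \ref{basic}(3) completes the proof of (2).

(3) Put $u=z^2$. If $x\notin C_B(u)$, then at most two of the eight elements of $\gen zx$ are inverted. The same count shows that $u$ has at most three conjugates in $B$. The element $z$ permutes them and fixes $u$, so $u=z^2$ centralizes all of them.

Two commuting elements of $M$ of order $4$ agree up to sign, because $M$ has only one involution. Hence $\gen u$ is normal in $T$. Every $M$-conjugate of $\gen u$ is then normal in $T$ as well. Such a conjugate is normalized by $z$, hence centralized by $u$, and so it equals $\gen u$.
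\end{proof}

\section{Proof of Proposition \ref{cross}}\label{seccross}

We keep the hypotheses of Proposition \ref{cross}. Put $D=\gen q$ and $K=C_{E^*}(q)$, and let $i\in k^*$ have order $4$.

For distinct $a,b,c\in X$, let $D(a,b;c)$ be the conjugate of $D$ by the element of $G$ sending $(\infty,0,1)$ to $(a,b,c)$. Since $\sigma$ normalizes $D$, we have $D(a,b;c)=D(b,a;c)$. In a four-point set $\{a,b,c,d\}$, call the pair $\{a,b\}$ \emph{balanced} if $D(a,b;c)=D(a,b;d)$.

This notion is invariant under $G$. The pair $\{\infty,0\}$ is balanced in $\{\infty,0,c,d\}$ exactly when $c^{-1}d$ normalizes $D$. In these terms, Lemma \ref{triangle} says that $a\in E$ whenever the three pairs containing $\infty$ are balanced in $\{\infty,0,1,a\}$.

\begin{lemma}\label{flat}
For $m$ and $g$ as in Proposition \ref{cross}, the element $y=g(m)^{-1}g(-m)$ is inverted and lies in $N\cap E^*$.
\end{lemma}

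\begin{proof}
Suppose that a reflection exchanges $a$ with $b$ and $c$ with $d$, for four distinct points $a,b,c,d$. Move $(a,b,c)$ to $(\infty,0,1)$. By Lemma \ref{basic}(1), $d$ becomes an inverted element of $N$. As $N$ centralizes $q$, the pair $\{a,b\}$ is balanced.

Write $m=v^2$ with $v\in\gen m$. The three elements
\[j_0,\qquad m\sigma=v\sigma v^{-1},\qquad -m\sigma=(vi)\sigma(vi)^{-1}\]
are reflections. They induce the three double transpositions of $\{1,-1,m,-m\}$. So all six pairs of this set are balanced, and $y$ is an inverted element of $N$. The element $g(m)^{-1}g$ maps the set to $\{\infty,0,1,y\}$, and Lemma \ref{triangle} gives $y\in E$.
\end{proof}

For part (1) we may assume that $g(m)=1$. For $n\ge0$, put
\[m_n=m^{2^n},\qquad x_n=g(m_n),\qquad x_n'=g(-m_n),\qquad \eta_n=x_n'x_n^{-1}.\]
Since $m$ has odd order, these sequences are purely periodic. The next lemma says that $x_{n+1}$ and $x_{n+1}'$ are the arithmetic and harmonic means of $x_n$ and $x_n'$.

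\begin{lemma}\label{means}
For all $n$ we have $x_n,x_n'\in E^*$ and $\eta_n\in N\cap E^*$. In the group $(E,+)$,
\begin{equation}\label{rec}
x_{n+1}+x_{n+1}=x_n+\eta_nx_n,\qquad x_{n+1}'+\eta_nx_{n+1}'=x_n'+x_n'.
\end{equation}
\end{lemma}

\begin{proof}
We have $x_0=1$. Suppose that $x_n\in E^*$. By Lemma \ref{flat} applied to $m_n$, the element $y=x_n^{-1}x_n'$ is inverted and lies in $N\cap E^*$. So $x_n'\in E^*$ and $\eta_n=x_nyx_n^{-1}\in N\cap E^*$.

The reflection fixing $\pm m_n$ is $m_{n+1}\sigma$, which sends $1$ to $m_{n+1}$. The involution that fixes $1$ and exchanges $\pm m_n$ commutes with this reflection, so it fixes $m_{n+1}$. Applying $g$, we see that $x_{n+1}$ is fixed by the involution $t_{x_n+x_n'}j_0$ of $H$, which exchanges $x_n$ and $x_n'$. Hence
\[x_{n+1}=(x_n+x_n')2^{-1}=x_n(1+y)2^{-1}\in E^*.\]
This proves the first equation. It also gives $x_{n+1}'\in E^*$, by Lemma \ref{flat}.

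The reflection $gj_0g^{-1}$ equals $x_n(y\sigma)x_n^{-1}$, and it sends $x_{n+1}$ to $x_{n+1}'$. So
\[x_{n+1}'=x_nyw2,\qquad\text{where } w=\sigma(1+y).\]
In particular $w\in E$, and Lemma \ref{hua} gives $w+yw=1$. Multiplying on the left by $x_ny$ and doubling yields the second equation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cross}]
(1) It remains to show that $\eta_0=g(-m)$ has finite order. Suppose not. The group $A=\gen{\eta_n:n\ge0}$ is a finitely generated subgroup of $N\cap E^*$. Its center $Z$ is therefore finitely generated and of finite index $f$. The map $a\mapsto a^f$ is the transfer homomorphism $A\to Z$. Put $z=\eta_0^f$.

Let $W$ be the $k[A]$-submodule of $(E,+)$ generated by $x_0$. By \eqref{rec}, it contains every $x_n$ and $x_n'$. The vectors $z^rx_0$ are pairwise distinct and $k$ is finite, so no non-zero polynomial in $z$ annihilates $x_0$. Hence $W\otimes_{k[z]}k(z)$ is a non-zero finitely generated module over the finitely generated commutative $k(z)$-algebra $k[Z]\otimes_{k[z]}k(z)$.

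Reduce this module modulo a maximal ideal in its support. We obtain a non-zero finite-dimensional vector space $V$ over a finite extension $\mathbb K$ of $k(z)$. The group $A$ acts linearly on $V$, and $Z$ acts by scalars. We keep the names $x_n,x_n'$ for the images in $V$. The $A$-orbit of $x_0$ spans $V$, so $x_0\ne0$.

Choose a non-archimedean absolute value on $\mathbb K$ with $|z|>1$. Put $|a|=|a^f|^{1/f}$ for $a\in A$. This defines a homomorphism $A\to\mathbb R_{>0}$. Take an ultrametric norm $\|\cdot\|_0$ on $V$, and define
\[\|v\|=\max_{a\in A}\,|a|^{-1}\|av\|_0.\]
The quantity being maximized depends only on the coset $aZ$. So $\|\cdot\|$ is an ultrametric norm, and $\|av\|=|a|\,\|v\|$ for all $a\in A$.

If $|\eta_n|\ne1$, then $\|v+\eta_nv\|=\max(1,|\eta_n|)\,\|v\|$ for all $v\in V$. If also $x_n\ne0$, then \eqref{rec} and $|2|=1$ give $x_{n+1}\ne0$ and
\[|\eta_{n+1}|=\frac{\|x_{n+1}'\|}{\|x_{n+1}\|}=\frac{|\eta_n|}{\max(1,|\eta_n|)^2}.\]
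Since $|\eta_0|>1$, it follows that $|\eta_n|=|\eta_0|^{-1}<1$ for all $n\ge1$. This contradicts periodicity.

(2) We show that the three pairs containing $\infty$ are balanced in the set $Y=\{\infty,0,1,m\}$. The pair $\{\infty,0\}$ is balanced because $m\in N$.

Since $g\sigma g^{-1}=j_0$, we have $g(\infty)=-g(0)$. So $g(Y)$ consists of $g(1)=\infty$ and three points of $K$. Let $x$ be one of these three points. By Lemma \ref{E}, $t_x^{-1}$ sends $x$ to $0$ and the other two points into $K$. Hence $\{\infty,x\}$ is balanced in $g(Y)$. It follows that $\{1,\infty\}$ and $\{1,0\}$ are balanced in $Y$.

Finally, $m\sigma$ preserves $Y$ and sends $\{1,0\}$ to $\{m,\infty\}$, so this last pair is balanced too. By Lemma \ref{triangle}, $m\in E$.
\end{proof}

\end{document}
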